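\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\SPJF}{\mathsf{SPJF}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\para}[1]{\medskip\par\noindent{\bf #1.}}
\newcommand{\algbox}[2]{\begin{center}\fbox{\parbox{0.88\textwidth}{{\bf #1.} #2}}\end{center}}

\title{Simpler Proofs for Online Algorithms with ML Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the guarantees of Kumar, Purohit, and Svitkina for ski
rental and non-clairvoyant job scheduling with predictions. The algorithms are
unchanged, and each is analyzed through a single estimate that yields both
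robustness and consistency. The proofs also give better bounds. In particular,
they recover a robustness bound for randomized ski rental that was withdrawn in
2024.
\end{abstract}

\section{Introduction}

An online algorithm with access to a forecast has to decide how much to believe
it. It should profit from an accurate forecast (\emph{consistency}) and survive a
misleading one (\emph{robustness}). Kumar, Purohit, and
Svitkina~\cite{KPS18,KPS24} showed how to meet both demands in two classical
problems, and their algorithms have become standard first examples of the subject.

The analysis is less transparent than the algorithms. The proof of their central
result, on randomized ski rental, treats four ranges of the input separately. The
revised paper~\cite{KPS24} also weakens the robustness bound of the conference
version~\cite{KPS18}, and it needs a two-lemma appendix to handle the rounding of
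a threshold. We show that neither the four cases nor the appendix is necessary,
and that the original bound is true.

\para{The problems}
In \emph{ski rental}, each day of skiing costs $1$ until the skier makes a
one-time payment of $b$, and the length of the season is unknown. Without
predictions, the best ratios for large $b$ are $2$ for deterministic algorithms
and $e/(e-1)$ for randomized ones~\cite{KMMO94}. In \emph{non-clairvoyant job
scheduling}, one preemptive machine must minimize the total completion time of
jobs whose lengths are unknown. Here the best ratio without predictions is $2$,
attained by round-robin~\cite{MPT94}.

\para{Main results}
Let $\eta$ be the $L_1$ error of the prediction. An algorithm is
\emph{$\gamma$-robust} if its expected cost is always at most $\gamma\,\OPT$, and
\emph{$\beta$-consistent} if its expected cost is at most $\beta\,\OPT$ whenever
$\eta=0$. Each algorithm below has a parameter $\lambda\in(0,1)$.

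Our main contribution is a new proof of the randomized ski rental
theorem~\cite[Theorem~2.3]{KPS24}. For $\lambda\in(1/b,1)$, that theorem bounds
the competitive ratio by
\begin{equation}\label{eq:original}
\min\left\{\frac{1+1/b}{1-e^{-(\lambda-1/b)}},\
\frac{\lambda}{1-e^{-\lambda}}\Big(1+\frac{\eta}{\OPT}\Big)\right\}.
\end{equation}
We prove this for the same algorithm and all the same parameters, and without the
factor $1+1/b$ (Section~\ref{sec:rand}). Coin tosses give the expected cost with
no series to sum. We then express this cost in terms of the \emph{rounded} value
of $\lambda$. One inequality, whose proof takes two lines, turns the case in which
the prediction says to rent into the case in which it says to buy. Both guarantees
can then be read off from one formula.

We also reprove the other three theorems of~\cite{KPS24}. The deterministic ski
rental bound follows the same pattern (Section~\ref{sec:det}). The two theorems on
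preferential round-robin follow from one counting argument, which improves the
consistency from $\frac{1+\lambda}{2\lambda}$ to the tight value
$\frac{2}{1+\lambda}$ (Section~\ref{sec:sched}). No result of~\cite{KPS18,KPS24}
is assumed.

\para{Related work}
Robustness and consistency were introduced by Lykouris and
Vassilvitskii~\cite{LV18}. The closest work to ours is that of Bamas, Maggiori,
and Svensson~\cite{BMS20}, whose primal-dual treatment of randomized ski rental is
the simplest earlier analysis we know. Two of our ingredients appear there: every
day has the same cost until the purchase is complete, a property that goes back to
the algorithms without predictions~\cite{KMMO90note,BJN07}, and consistency is
measured against the cost of obeying the prediction. Their argument uses a linear
program and its dual, an online rounding scheme, and an inequality deferred to an
appendix. Their theorem assumes that $\lambda b$ or $b/\lambda$ is an integer and
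has $(1+1/b)^b$ in place of $e$, so it gives~\eqref{eq:original} only in the limit
of large $b$. Our proof uses no duality or rounding scheme and covers every $b$
and $\lambda$. The trade-off itself is optimal as $b\to\infty$~\cite{BMS20,WZ20}.

For scheduling, the analyses in~\cite{KPS24} and in Lindermayr and
Megow~\cite{LM22} combine two monotonic algorithms and quote the ratio of
round-robin. We instead compare rates at each instant, a standard technique in
online scheduling~\cite{IMP11} that Benomar and Perchet~\cite{BP26} also use with
predictions. The resulting trade-off, robustness $c/(c-1)$ at consistency $c$, was
already obtained with a different algorithm by Benomar et al.~\cite{BCLS25}.
Better trade-offs are now known~\cite{LCL26,BP26}. Our point is only that the
original algorithm achieves $c/(c-1)$, and for a simple reason.

\section{Ski rental with prediction}

The season lasts $x$ days, where $x$ is a positive integer. The prediction is $y$
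and its error is $\eta=|x-y|$. Buying at the start of day $i\le x$ costs $i-1+b$
in total, and $\OPT=\min\{b,x\}$.

\subsection{Warmup: Following the prediction}

The prediction advises buying at once if $y\ge b$ and renting forever if $y<b$.
Let $F$ be the cost of following this advice and $D$ the cost of doing the
opposite:
\[
(F,D)=\begin{cases}(b,x)&\text{if } y\ge b,\\ (x,b)&\text{if } y<b.\end{cases}
\]
Thus $\OPT=\min\{F,D\}$. The next observation is from~\cite{KPS24}.

\begin{lemma}\label{lem:follow}
$F\le\OPT+\eta$.
\end{lemma}
\begin{proof}
It suffices to show $F\le D+\eta$. This reads $b\le y\le x+\eta$ when $y\ge b$,
and $x\le y+\eta\le b+\eta$ when $y<b$.
\end{proof}

We will bound each of the two algorithms below by a multiple of
$\min\{\tau F,D\}$ for some $\tau\in(0,1)$. This is the optimal cost when the
advised option is discounted by the factor $\tau$. It is at most $\OPT$, which
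gives robustness, and at most $\tau F$, which gives consistency.

\subsection{The deterministic algorithm}\label{sec:det}

\algbox{Algorithm 1 \cite{KPS24}}{Set $T=\lambda b$ if $y\ge b$, and
$T=b/\lambda$ otherwise. Rent until day $\lceil T\rceil$ begins, then buy.}

\begin{theorem}\label{thm:det}
For $\lambda\in(0,1)$, the competitive ratio of Algorithm~1 is at most
\[
\min\left\{1+\frac1\lambda,\ (1+\lambda)\Big(1+\frac{\eta}{\OPT}\Big)\right\}.
\]
\end{theorem}
\begin{proof}
The algorithm pays $x$ if $x<T$, and at most $T+b$ otherwise. Hence, for either
value of $T$,
\[
\ALG\le\Big(1+\frac bT\Big)\min\{x,T\}=\Big(1+\frac1\lambda\Big)\min\{\lambda F,D\}.
\]
This is at most $(1+1/\lambda)\OPT$ and at most $(1+\lambda)F$. Now apply
Lemma~\ref{lem:follow}.
\end{proof}

Since $1+\lambda\le1/(1-\lambda)$, the second term is at most
$1+\lambda+\frac{\eta}{(1-\lambda)\OPT}$, the bound
of~\cite[Theorem~2.2]{KPS24}.

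\subsection{The randomized algorithm}\label{sec:rand}

Let $\lambda\in(1/b,1)$ and $\rho=1-1/b$.

\algbox{Algorithm 2 \cite{KPS24}}{Set $m=\lfloor\lambda b\rfloor$ if $y\ge b$, and
$m=\lceil b/\lambda\rceil$ otherwise. Draw $i\in\{1,\dots,m\}$ with probability
$\dfrac{\rho^{\,m-i}}{b\,(1-\rho^m)}$. Rent until day $i$ begins, then buy.}

Write $g(s)=1-e^{-s}$. For $s>0$, the function $g(s)$ is increasing and
$g(s)/s=\int_0^1e^{-su}\,du$ is decreasing. We need one more fact about $g$.

\begin{lemma}\label{lem:flip}
If $0<s\le1$, then $g(s)/s\le g(1/s)$.
\end{lemma}
\begin{proof}
Convexity gives $e^{-su}\le1-s+se^{-u}$, and $e^{z-1}\ge z$ at $z=1/s$ gives
$e^{-1/s}\le s/e$. Therefore
\[
\frac{g(s)}{s}\le\int_0^1\big(1-s+se^{-u}\big)\,du=1-\frac se\le1-e^{-1/s}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rand}
For $\lambda\in(1/b,1)$, the competitive ratio of Algorithm~2 is at most
\[
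\min\left\{\frac{1}{1-e^{-(\lambda-1/b)}},\
\frac{\lambda}{1-e^{-\lambda}}\Big(1+\frac{\eta}{\OPT}\Big)\right\}.
\]
In particular, the bound~\eqref{eq:original} holds.
\end{theorem}
\begin{proof}
Mark each of the days $1,\dots,m$ independently with probability $1/b$. Day $i$ is
the last marked day with probability $\rho^{m-i}/b$. So the algorithm buys on the
last marked day, conditioned on there being a mark.

Before conditioning, let the skier pay nothing if there is no mark, and consider a
skiing day $t\le m$. If a later day is marked, she pays $1$ on day $t$. If not,
she pays $b$ with probability $1/b$ and nothing otherwise. Either way her expected
payment is $1$. She pays nothing after day $m$, and conditioning on a mark divides
her expected cost by $1-\rho^m$. As $\rho\le e^{-1/b}$, we get
\begin{equation}\label{eq:cost}
\E[\ALG]=\frac{\min\{x,m\}}{1-\rho^m}\le\frac{\min\{x,m\}}{g(m/b)}.
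\end{equation}

Let $\tau=m/b$ if $y\ge b$, and $\tau=b/m$ otherwise. Then
\[
\lambda-1/b\le\tau\le\lambda.
\]
This is immediate for $m=\lfloor\lambda b\rfloor$. For $m=\lceil b/\lambda\rceil$,
multiply $m-1\le b/\lambda\le m$ by $\lambda/m$ and use $\lambda/m\le1/b$.

If $y\ge b$, the right side of~\eqref{eq:cost} equals $\min\{\tau b,x\}/g(\tau)$.
If $y<b$, it equals $\min\{x,b/\tau\}/g(1/\tau)$, which is at most
$\min\{\tau x,b\}/g(\tau)$ by Lemma~\ref{lem:flip}. So in both cases
\[
\E[\ALG]\le\frac{\min\{\tau F,D\}}{g(\tau)}
\le\min\left\{\frac{\OPT}{g(\lambda-1/b)},\ \frac{\lambda}{g(\lambda)}\,F\right\},
\]
where the last step uses that $g(s)$ and $s/g(s)$ are increasing.
Lemma~\ref{lem:follow} finishes the proof.
\end{proof}

Lemma~\ref{lem:flip} cannot be avoided. For $x=y=1$ and $b\to\infty$, the ratio of
the algorithm tends to $1/g(1/\lambda)$, so the consistency bound implies the
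lemma at $s=\lambda$. The inequality is not new: it is used implicitly for
consistency in~\cite{KPS24}, a version of it is used in~\cite{BMS20}, and we took
the intermediate quantity $s/e$ from~\cite[Lemma~A.1]{KPS24}.

The saving comes from applying the lemma at $\tau$ rather than at $\lambda$, so
that it gives robustness as well. In~\cite{KPS24}, the numerator and denominator
of $(m/b)/g(m/b)$ are estimated separately when $y<b$, which leads to
$(1/\lambda+1/b)/g(1/\lambda)$. That quantity can exceed $1/g(\lambda-1/b)$: for
$b=100$ and $\lambda\to1$, the two are about $1.598$ and $1.591$. The extra factor
$1+1/b$ is thus a loss in the estimate, and the robustness stated
in~\cite{KPS18} is correct.

\section{Non-clairvoyant job scheduling with prediction}\label{sec:sched}

There are $n$ jobs, all present at time $0$, with unknown lengths $x_j\ge1$ and
predicted lengths $y_j$. The error is $\eta=\sum_j|x_j-y_j|$. The machine may be
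shared among the \emph{active} (unfinished) jobs at rates that sum to $1$, and the
cost is the sum of the completion times.

Given an order of the jobs, assign them the \emph{weights} $n,n-1,\dots,1$ from
first to last. If $w_j$ is the weight of job $j$, then running the jobs one at a
time in this order costs $\sum_jw_jx_j$. It is classical that the order of
non-decreasing $x_j$ is optimal among all schedules, preemptive or
not~\cite{Smith56,MPT94}. The \emph{predicted order} sorts the jobs by
non-decreasing $y_j$, with ties broken in a fixed way. We denote its cost by
$\SPJF$ (shortest predicted job first).

\subsection{The preferential round-robin algorithm}

\algbox{Algorithm 3 \cite{KPS24}}{While $k$ jobs are active, give each of them
rate $(1-\lambda)/k$, and give an additional rate $\lambda$ to the one that comes
first in the predicted order.}

We begin with the counterpart of Lemma~\ref{lem:follow}, which is proved
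in~\cite{KPS24} by summing over inverted pairs.

\begin{lemma}\label{lem:spjf}
$\SPJF\le\OPT+(n-1)\eta\le(1+2\eta/n)\,\OPT$.
\end{lemma}
\begin{proof}
Let $w$ and $w^*$ be the weights of the predicted and the optimal order. By the
rearrangement inequality, $\sum_j(w_j-w_j^*)y_j\le0$. Hence
\[
\SPJF-\OPT=\sum_j(w_j-w^*_j)x_j\le\sum_j(w_j-w_j^*)(x_j-y_j)\le(n-1)\eta.
\]
The second inequality of the lemma holds because $\OPT\ge n(n+1)/2$.
\end{proof}

\begin{theorem}\label{thm:prr}
For $\lambda\in(0,1)$, the competitive ratio of Algorithm~3 is at most
\[
\min\left\{\frac{2}{1-\lambda},\ \frac{2}{1+\lambda}\Big(1+\frac{2\eta}{n}\Big)\right\}.
\]
\end{theorem}
\begin{proof}
Let $k(t)$ be the number of active jobs at time $t$, and let $r_j(t)$ be the rate
of job $j$. For the weights $w$ of any order,
\[
\ALG=\int k(t)\,dt\qquad\text{and}\qquad
\sum_jw_jx_j=\int\sum_jw_jr_j(t)\,dt,
\]
where the integrals run until the last job finishes. The weights of $k$ active
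jobs are distinct positive integers. Their average is therefore at least $k/2$,
and their maximum is at least $k$.

The evenly shared rate $1-\lambda$ thus contributes at least $(1-\lambda)k/2$ to
$\sum_jw_jr_j$. Taking the optimal order gives $\OPT\ge\frac{1-\lambda}{2}\ALG$.
For the predicted order, the additional rate $\lambda$ goes to the active job of
maximum weight and contributes at least $\lambda k$ more. This gives
$\SPJF\ge\frac{1+\lambda}{2}\ALG$. Now apply Lemma~\ref{lem:spjf}.
\end{proof}

Since $\frac{2}{1+\lambda}\le\frac{1+\lambda}{2\lambda}\le\frac1\lambda$, this
contains both~\cite[Theorem~3.3]{KPS24}, whose bound is
$\min\{\frac{2}{1-\lambda},\frac1\lambda(1+\frac{2\eta}{n})\}$,
and~\cite[Theorem~3.4]{KPS24}, whose bound is $\frac{1+\lambda}{2\lambda}$ for
$\eta=0$.

The new consistency bound is tight. Take $n$ correctly predicted jobs of length
$1$. They finish in the predicted order, so the active weights are exactly
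$1,\dots,k$ and $\sum_jw_jr_j=\frac{1+\lambda}{2}k+\frac{1-\lambda}{2}$.
Integrating over $[0,n]$ gives
$\OPT=\frac{1+\lambda}{2}\ALG+\frac{1-\lambda}{2}n$. Since $\OPT=n(n+1)/2$, the
ratio $\ALG/\OPT$ tends to $\frac{2}{1+\lambda}$.

\section{Conclusions}

For each of the three algorithms, robustness and consistency are two readings of
one estimate. In ski rental, the estimate compares the algorithm with an optimum
in which the advised option is discounted. In scheduling, it compares the
algorithm with a fixed order of the jobs at every instant. It would be interesting
to know whether the discounted optimum also shortens the analysis of richer
rent-or-buy problems, such as the Bahncard and TCP acknowledgement problems
studied in~\cite{BMS20}.

\begin{thebibliography}{99}

\bibitem{BMS20}
\'E.~Bamas, A.~Maggiori, and O.~Svensson.
The primal-dual method for learning augmented algorithms.
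In \emph{NeurIPS}, 2020. arXiv:2010.11632.

\bibitem{BCLS25}
Z.~Benomar, R.~Cosson, A.~Lindermayr, and J.~Schl\"oter.
Non-clairvoyant scheduling with progress bars. 2025.

\bibitem{BP26}
Z.~Benomar and V.~Perchet.
Pareto-optimal non-clairvoyant scheduling with predictions.
arXiv:2610.32503, 2026.

\bibitem{BJN07}
N.~Buchbinder, K.~Jain, and J.~Naor.
Online primal-dual algorithms for maximizing ad-auctions revenue.
In \emph{ESA}, 2007.

\bibitem{IMP11}
S.~Im, B.~Moseley, and K.~Pruhs.
A tutorial on amortized local competitiveness in online scheduling.
\emph{SIGACT News}, 42(2), 2011.

\bibitem{KMMO90note}
A.~R. Karlin, M.~S. Manasse, L.~A. McGeoch, and S.~Owicki.
Competitive randomized algorithms for non-uniform problems.
In \emph{SODA}, 1990.

\bibitem{KMMO94}
A.~R. Karlin, M.~S. Manasse, L.~A. McGeoch, and S.~Owicki.
Competitive randomized algorithms for nonuniform problems.
\emph{Algorithmica}, 11(6):542--571, 1994.

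\bibitem{KPS18}
R.~Kumar, M.~Purohit, and Z.~Svitkina.
Improving online algorithms via ML predictions.
In \emph{NeurIPS}, pages 9684--9693, 2018.

\bibitem{KPS24}
R.~Kumar, M.~Purohit, and Z.~Svitkina.
Improving online algorithms via ML predictions.
Revised version, arXiv:2407.17712, 2024.

\bibitem{LCL26}
S.~Li, N.~Christianson, and T.~Li.
Near-optimal consistency--robustness bounds for non-clairvoyant scheduling.
arXiv:2610.29037, 2026.

\bibitem{LM22}
A.~Lindermayr and N.~Megow.
Permutation predictions for non-clairvoyant scheduling.
In \emph{SPAA}, 2022. arXiv:2202.10199.

\bibitem{LV18}
T.~Lykouris and S.~Vassilvitskii.
Competitive caching with machine learned advice.
In \emph{ICML}, pages 3302--3311, 2018.

\bibitem{MPT94}
R.~Motwani, S.~Phillips, and E.~Torng.
Nonclairvoyant scheduling.
\emph{Theoretical Computer Science}, 130(1):17--47, 1994.

\bibitem{Smith56}
W.~E. Smith.
Various optimizers for single-stage production.
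\emph{Naval Research Logistics Quarterly}, 3:59--66, 1956.

\bibitem{WZ20}
A.~Wei and F.~Zhang.
Optimal robustness-consistency trade-offs for learning-augmented online algorithms.
In \emph{NeurIPS}, 2020. arXiv:2010.11443.

\end{thebibliography}
\end{document}
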